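\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bs}{\mathbf s}

\begin{document}

\title[Permutations that destroy linear equations]{Permutations that destroy linear equations\\ in four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L=a_1x_1+a_2x_2+a_3x_3+a_4x_4$ have nonzero integer coefficients with sum zero, and call $L$ symmetric if two of the coefficients cancel. One may ask how large a subset of $\{1,\dots,N\}$ can be if it contains no nontrivial solution of $L=0$, and whether some permutation of $\ZZ/n\ZZ$ sends every nontrivial solution to a non-solution. Ruzsa gave a lower bound $N^{1/2-o(1)}$ for the first problem. Hametner and Solymosi recently improved the exponent when $a_1a_2a_3a_4$ is not a square. In this paper, we remove that hypothesis: solution-free sets of size $N^{1/2+c}$, with an explicit $c=c(L)>0$, exist for every $L$ that is not symmetric. We deduce that $\ZZ/n\ZZ$ has a permutation destroying $L$ for all large $n$ if and only if $L$ is not symmetric.
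\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L=a_1x_1+\dots+a_kx_k$ be a linear form that is \emph{invariant}, meaning that its coefficients are nonzero integers with sum zero. Following Ruzsa (see~\cite{ruzsa}), we call a solution of $L=0$ in an abelian group $G$ \emph{trivial} if $\sum_{i:\,x_i=g}a_i=0$ for every $g\in G$. We say that a permutation $\pi$ of $G$ \emph{destroys} $L$ if $L(\pi(x_1),\dots,\pi(x_k))\neq0$ for every nontrivial solution $(x_1,\dots,x_k)$. The basic problem is to decide which forms can be destroyed in which groups.

For $L=x_1-2x_2+x_3$, whose solutions are the $3$-term arithmetic progressions, this problem was posed by Hegarty in~\cite{hegarty}. He conjectured that a destroying permutation of $\ZZ/n\ZZ$ exists unless $n\in\{2,3,5,7\}$. This was proved for large $n$ by Hegarty and Martinsson~\cite{hm}, for prime $n$ by Elkies and Swaminathan~\cite{es}, who treated all elementary $p$-groups, and in full by Sawhney and Stoner~\cite{ss}. For general forms, Jungi\'c and Sahasrabudhe~\cite{js} determined the countably infinite groups in which all nonconstant solutions can be destroyed.

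In finite groups, a new difficulty appears at four variables. Call a set \emph{$L$-free} if it contains no nontrivial solution, and let $r_L(N)$ be the largest size of an $L$-free subset of $\{1,\dots,N\}$. The graph of a destroying permutation is an $L$-free subset of $G\times G$ of square-root size. With three variables, much larger $L$-free sets are available, by the following form of Behrend's construction (see~\cite{behrend,ruzsa}):

\begin{lemma}[Behrend]\label{lem:behrend}
If $L$ is an invariant form in which all coefficients but one have the same sign, then $r_L(N)=N^{1-o(1)}$.
\end{lemma}

With four variables, the square root has long been a barrier. Call $L$ \emph{symmetric} if $a_i+a_j=0$ for some $i\neq j$. For symmetric forms, such as the Sidon form $x_1-x_2+x_3-x_4$, one has $r_L(N)=O(N^{1/2})$. For the other forms, only the constant solutions are trivial. Ruzsa asked in~\cite{ruzsa} whether these forms all satisfy $r_L(N)=N^{1-o(1)}$, but his lower bound for forms with two coefficients of each sign was $N^{1/2-o(1)}$.

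Recently, Hametner and Tyrrell~\cite{ht} showed how to improve on product constructions of solution-free sets over finite fields, and Hametner and Solymosi~\cite{hs} proved that $r_L(N)\gg N^{1/2+c}$ for some $c=c(L)>0$ provided that $a_1a_2a_3a_4$ is not a square. This hypothesis excludes infinitely many non-symmetric equations, among them
$$
x+9y=2z+8w\qquad\text{and}\qquad 6x+10y=z+15w.
$$
In this paper, we show that symmetry is the only obstruction, both for sets and for permutations. Our main theorem is the following:

\begin{theorem}\label{thm:main}
Let $L=a_1x_1+a_2x_2+a_3x_3+a_4x_4$ be an invariant form, and put $H=\max_i|a_i|$. The following are equivalent:
\begin{enumerate}
\item[(i)] $L$ is not symmetric;
\item[(ii)] $r_L(N)\gg_L N^{1/2+c}$ for some $c>0$;
\item[(iii)] for every sufficiently large $n$, some permutation of $\ZZ/n\ZZ$ destroys $L$.
\end{enumerate}
When these conditions hold, one may take $c=1/(4H^4)$.
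\end{theorem}

\begin{remark}
If $L$ is not symmetric, then a direct product of destroying permutations is again destroying. Thus $L$ can be destroyed in $(\ZZ/p\ZZ)^k$ for all $k\ge1$ and all but finitely many primes $p$. Identifying $\ZZ/n\ZZ$ with $\{1,\dots,n\}$, we also obtain a permutation of every long interval that destroys the integer solutions. Our proof does not use~\cite{hs} or~\cite{ht}. For particular forms, better exponents than ours are known; for instance, \cite{hs} obtains $0.56$ for $3x+y=2z+2w$. We do not settle Ruzsa's question, nor the classification in five or more variables.
\end{remark}

Most of the proof concerns the implication (i)$\Rightarrow$(ii). We construct $L$-free sets of integer vectors one base-$q$ digit at a time, for a suitable divisor $q$ of some coefficient. A variable whose coefficient is divisible by $q$ affects the equation only after a delay. Hence, when one of its digits comes to be tested, the variables that are not delayed already agree in that digit, and the test can be adapted to their common value. Such a test needs fewer coordinates than a fixed one, and this saving takes the exponent past $1/2$. The modulus $q$ is found by examining the denominator of $\sum_i1/a_i$. Finally, we use the saving to absorb the carries in a two-step construction of a permutation of $\ZZ/n\ZZ$.

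\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout, we put $C=\sum_i|a_i|$, and implied constants may depend on $L$. We assume until Section~\ref{sec:sym} that $L$ is not symmetric. Intervals such as $[0,N)$ are intervals of integers.

We begin with (i)$\Rightarrow$(ii). It is convenient to construct $L$-free sets of vectors rather than of integers. On a box $\prod_{j=1}^d[0,N_j)\subset\ZZ^d$, consider the injection
$$
(z_1,\dots,z_d)\longmapsto\sum_{j=1}^d z_j\prod_{i<j}(CN_i),
$$
whose image lies in $[0,C^d\prod_jN_j)$. The value of $L$ on four points of the box has $j$th coordinate less than $CN_j$ in absolute value. Thus, if the images of the points satisfy $L=0$, then so do the points, as one sees by considering the first nonzero coordinate. We obtain the following:

\begin{lemma}\label{lem:box}
Fix $d\ge1$ and $\Delta,\Omega>1$. Suppose that for every $J\geq1$ some box in $\ZZ^d$ with $\Omega^J$ points has an $L$-free subset of size $\Delta^J$. Then $r_L(N)\gg N^{\log\Delta/\log\Omega}$, with an implied constant independent of $N$.
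\end{lemma}

In proving (ii), we may divide the coefficients by their greatest common divisor. By Lemma~\ref{lem:behrend}, we may also suppose that two of them are positive and two are negative. The next lemma then supplies the modulus:

\begin{lemma}\label{lem:modulus}
Suppose that $L$ is not symmetric, that $\gcd(a_1,\dots,a_4)=1$, and that exactly two coefficients are positive. After reordering the variables, one of the following holds:
\begin{enumerate}
\item[{\sf (A)}] Some prime $p$ divides $a_4$ but not $a_1a_2a_3$.
\item[{\sf (B)}] There is a prime power $q$, coprime to $a_1a_2$, such that
$$
a_3=q^{e_3}b_3,\qquad a_4=q^{e_4}b_4,\qquad e_3,e_4\geq1,\qquad q\nmid b_3,\qquad q\nmid b_4,
$$
and such that $q\nmid b_3+b_4$ if $e_3=e_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that neither holds for any ordering. We claim that $\Sigma=\sum_i1/a_i$ is an integer. Let $p$ be a prime dividing some coefficient. It cannot divide three of them, because it would then divide all four. Since \textsf{(A)} fails, it divides exactly two, say $a_3$ and $a_4$. These have the same $p$-adic valuation $e$, or else \textsf{(B)} holds with $q=p$. Moreover $p^{2e}\mid a_3+a_4$, or else \textsf{(B)} holds with $q=p^e$. Hence
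$$
\Sigma=\frac1{a_1}+\frac1{a_2}+\frac{a_3+a_4}{a_3a_4}
$$
is integral at $p$, which proves the claim.

Because $\sum_ia_i=0$, we have the identity
$$
a_1a_2a_3a_4\,\Sigma=(a_1+a_2)(a_1+a_3)(a_1+a_4),
$$
so $\Sigma\neq0$ as $L$ is not symmetric. Replacing $L$ by $-L$ if necessary, we may assume that $\Sigma\geq1$. Write the coefficients as $a,b,-c,-d$, where $a,b,c,d>0$ and $a\leq b$. Then $\frac1a+\frac1b>1$, so $a=1$ and $b=c+d-1\geq c$. This gives $\Sigma\leq1-\frac1d$, a contradiction.
\end{proof}

Both cases of Lemma~\ref{lem:modulus} use the same encoding, which we now describe. Let $q\geq2$ and $R=\ZZ/q\ZZ$. For $k\in\{2,3,4\}$, write $a_k=q^{e_k}b_k$ with $e_k\geq0$ and $q\nmid b_k$. Let $E$ be the set of positive integers of the form $e_k-e_l$, so that $|E|\leq3$. Suppose that we are given an alphabet $D\subseteq R^u$ and, for each letter $s\in D$, a linear map
$$
\tau_s:R^u\to R^w,
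$$
which we regard as the test attached to $s$. Put $d=u+|E|w$. A word in $D^J$ is written $\bs=(s_0,\dots,s_{J-1})$.

Given four words $\bs=\bs^{(1)},\bs^{(2)},\bs^{(3)},\bs^{(4)}$ that are not all equal, we use the following notation. For $k\in\{2,3,4\}$, let $i_k$ be the first position at which $\bs^{(k)}$ differs from $\bs$, with $i_k=\infty$ if there is none. When $i_k$ is finite, let $\delta_k=s^{(k)}_{i_k}-s_{i_k}\neq0$. Finally, put
\begin{equation}\label{eq:notation}
\mu=\min_k\,(i_k+e_k),\quad I=\{k:i_k+e_k=\mu\},\quad i=\min_{k\in I}i_k,\quad I_0=\{k\in I:i_k=i\}.
\end{equation}

\begin{lemma}\label{lem:encode}
For every $J\geq1$ there is an injection $X:D^J\to[0,q^J)^d$ with the following property. If four words, not all equal, satisfy $\sum_{k=1}^4a_kX(\bs^{(k)})=0$, then
\begin{equation}\label{eq:test}
\sum_{k\in I_0}b_k\,\tau_{s_i}(\delta_k)=0.
\end{equation}
If in addition $I=I_0$, then
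\begin{equation}\label{eq:full}
\sum_{k\in I}b_k\,\delta_k=0.
\end{equation}
\end{lemma}

\begin{proof}
To each word $(s_0,\dots,s_{j-1})$, including the empty word, we attach a linear map $\iota_j:R^u\to R^d$ and a linear left inverse $\rho_j:R^d\to R^u$. These maps depend on the word, although the notation records only its length. For $h<j$, the symbols $\iota_h,\rho_h$ refer to the prefix of length $h$. We require that
\begin{equation}\label{eq:orth}
\tau_{s_h}\circ\rho_h\circ\iota_j=0\qquad\text{whenever $h\geq0$ and $j-h\in E$.}
\end{equation}

The maps are chosen by induction on $j$. The maps $\tau_{s_h}\circ\rho_h$ occurring in~\eqref{eq:orth} are already defined. Lift them to integer matrices and stack these into one matrix, which has $d$ columns and at most $|E|w$ rows. Its kernel in $\ZZ^d$ has rank at least $u$, and it is a direct summand because the quotient is torsion-free. Hence $\ZZ^d$ has a basis whose first $u$ vectors lie in the kernel. These vectors, and the corresponding coordinate functions, reduce modulo $q$ to give $\iota_j$ and $\rho_j$.

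Now define
$$
X(\bs)=\sum_{j=0}^{J-1}q^j\,[\iota_j(s_j)],
$$
where $[\,\cdot\,]$ denotes the representative in $[0,q)^d$, and the maps $\iota_j$ are those attached to the prefixes of $\bs$. If $\bs'$ first differs from $\bs$ at position $j$, then both words use the same $\iota_j$. Therefore $X(\bs')-X(\bs)$ is $q^j$ times an integer vector that reduces to $\iota_j(s'_j-s_j)\neq0$ modulo $q$. In particular, $X$ is injective.

Since $L$ is invariant, our four words satisfy $\sum_{k=2}^4a_k\big(X(\bs^{(k)})-X(\bs)\big)=0$. Dividing by $q^\mu$ and reducing modulo $q$, we find that
$$
\sum_{k\in I}b_k\,\iota_{i_k}(\delta_k)=0,
$$
where all the maps are attached to prefixes of the one word $\bs$. If $I=I_0$, we apply $\rho_i$ to obtain~\eqref{eq:full}. In general, for $k\in I\setminus I_0$ and $l\in I_0$, we have $i_k-i=e_l-e_k\in E$. By~\eqref{eq:orth}, the map $\tau_{s_i}\circ\rho_i$ therefore kills the terms with $k\notin I_0$, and applying it gives~\eqref{eq:test}.
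\end{proof}

It remains to choose the alphabet and the tests. We do this separately in the two cases of Lemma~\ref{lem:modulus}.

\subsection{The Case of One Divisible Coefficient}\label{sec:A}

Suppose that \textsf{(A)} holds, and take $q=p$. Then $e_2=e_3=0<e_4$, so $|E|=1$. Let $Q$ be a quadratic form on $\FF_p^2$ that vanishes only at the origin, such as the norm form of $\FF_{p^2}$, and let $B(v,v')=Q(v+v')-Q(v)-Q(v')$. For $v\in\FF_p^2$, let $\widehat v=(v,Q(v))\in\FF_p^3$. The linear functional $\ell_v(y,z)=z-B(v,y)$ on $\FF_p^2\times\FF_p$ satisfies
\begin{equation}\label{eq:tangent}
\ell_v(\widehat y-\widehat v)=Q(y-v)\qquad\text{for all $y\in\FF_p^2$.}
\end{equation}

Let $m$ be a large multiple of $p^2$, and put $u=3m$ and $w=m-m/p^2$. Let $D$ consist of the vectors $s=(\widehat v_1,\dots,\widehat v_m)$ for which exactly $w$ of the $v_t$ are nonzero. (Fixing the frequencies of digits is an idea of Salem and Spencer~\cite{salem}.) The test $\tau_s$ has one coordinate for each $t$ with $v_t\neq0$, obtained by applying $\ell_{v_t}$ to the $t$th block. These choices have two properties:

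\begin{enumerate}
\item If $s,s'\in D$ are distinct, then $\tau_s(s'-s)\neq0$. Otherwise, by~\eqref{eq:tangent}, the letter $s'$ would agree with $s$ in all $w$ nonzero blocks of $s$. As $s'$ has only $w$ nonzero blocks, it would equal $s$.
\item If $s,s',s''\in D$ and $a_2(s'-s)+a_3(s''-s)=0$, then $s=s'=s''$. Indeed, let $\widehat v,\widehat y,\widehat z$ be corresponding blocks of $s,s',s''$. Then $z-v=-(a_2/a_3)(y-v)$, and applying $\ell_v$ gives
$$
0=a_2Q(y-v)+a_3Q(z-v)=\frac{a_2(a_2+a_3)}{a_3}\,Q(y-v).
$$
Since $a_2+a_3\equiv-a_1\not\equiv0\pmod p$, it follows that $y=z=v$.
\end{enumerate}

We claim that $X(D^J)$ is $L$-free. Suppose that four words, not all equal, give a solution. If $4\in I$, then $I_0=\{4\}$, and~\eqref{eq:test} contradicts the first property. If $4\notin I$, then $I=I_0\subseteq\{2,3\}$ and $i=\mu$. Any $k\in\{2,3\}\setminus I$ has $i_k>i$, so~\eqref{eq:full} reads
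$$
a_2\big(s^{(2)}_i-s_i\big)+a_3\big(s^{(3)}_i-s_i\big)=0.
$$
The three letters here are not all equal, contrary to the second property. This proves the claim.

Now $|D|=\binom mw(p^2-1)^w$ is the largest term in the binomial expansion of $(1+(p^2-1))^m$, so $|D|\geq p^{2m}/(m+1)$. Also $d=4m-m/p^2$. By Lemma~\ref{lem:box}, we have $r_L(N)\gg N^\alpha$ with
$$
\alpha=\frac{2m-\log_p(m+1)}{4m-m/p^2}\ \longrightarrow\ \frac12+\frac1{8p^2-2}\qquad(m\to\infty).
$$
Because $8p^2-2<4p^4\leq4H^4$, fixing a large enough $m$ proves (ii) with $c=1/(4H^4)$.

\subsection{The Case of Two Divisible Coefficients}\label{sec:B}

Suppose that \textsf{(B)} holds, so that $e_2=0$, the coefficient $b_2=a_2$ is a unit in $R$, and $e_3,e_4\geq1$. This time the alphabet is all of $R^u$. We split it into small classes within which the tests are very short, and we use one further integer coordinate to place the relevant letters in a single class.

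The classes come from the syndrome map used for Hamming codes. Let $M=q^4$, and index the standard basis $(\epsilon_g)$ of $R^M$ by the elements $g\in R^4$. Let $\sigma:R^M\to R^4$ be the linear map with $\sigma(\epsilon_g)=g$. It is surjective, so its kernel has $q^{M-4}$ elements. Let $m$ be large, and put $u=Mm$, $w=m$, and $D=(R^M)^m$. For $s=(v_1,\dots,v_m)\in D$, define
$$
\kappa(s)=\big(v_1-\epsilon_{\sigma(v_1)},\ \dots,\ v_m-\epsilon_{\sigma(v_m)}\big)\in(\ker\sigma)^m.
$$
Let the $t$th coordinate of $\tau_s(y_1,\dots,y_m)$ be the negative of the coefficient of $\epsilon_{\sigma(v_t)}$ in $y_t$.

If $s'=(v'_1,\dots,v'_m)$ and $\kappa(s')=\kappa(s)$, then $v'_t-v_t=\epsilon_{\sigma(v'_t)}-\epsilon_{\sigma(v_t)}$ for each $t$. Thus the $t$th coordinate of $\tau_s(s'-s)$ is $1$ if $v'_t\neq v_t$ and is $0$ otherwise. In particular,
\begin{equation}\label{eq:zeroone}
\kappa(s')=\kappa(s),\ \ s'\neq s\quad\Longrightarrow\quad\tau_s(s'-s)\in\{0,1\}^m\setminus\{0\}.
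\end{equation}

Since $L$ is not symmetric, the three coefficients of
$$
L'=(a_1+a_2)x+a_3y+a_4z
$$
are nonzero, and Lemma~\ref{lem:behrend} applies to $L'$. Hence there is an injection $\beta$ from $(\ker\sigma)^m$ onto an $L'$-free subset of $[0,T)$, where $T=q^{(M-4+o(1))m}$ as $m\to\infty$. Define
$$
Y(\bs)=\sum_{j=0}^{J-1}(CT)^j\,\beta(\kappa(s_j)).
$$

We claim that the points $(X(\bs),Y(\bs))$, for $\bs\in D^J$, form an $L$-free set. Suppose that four words, not all equal, give a solution. If $I=\{2\}$, then~\eqref{eq:full} says that $a_2\delta_2=0$, which is impossible. So $I$ contains $3$ or $4$, and it follows from~\eqref{eq:notation} that $i<\mu\leq i_2$. Consequently $I_0\subseteq\{3,4\}$ and $s^{(2)}_i=s_i$.

As in the proof of Lemma~\ref{lem:box}, the equation $\sum_ka_kY(\bs^{(k)})=0$ holds separately in each digit. In the $i$th digit it reads
$$
(a_1+a_2)\,\beta(\kappa(s_i))+a_3\,\beta(\kappa(s^{(3)}_i))+a_4\,\beta(\kappa(s^{(4)}_i))=0,
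$$
whence $\kappa(s_i)=\kappa(s^{(3)}_i)=\kappa(s^{(4)}_i)$. By~\eqref{eq:zeroone}, each vector $\tau_{s_i}(\delta_k)$ with $k\in I_0$ is nonzero and has entries in $\{0,1\}$. Some coordinate of the left-hand side of~\eqref{eq:test} is therefore $\sum_{k\in I_1}b_k$ for a nonempty $I_1\subseteq I_0$. If $I_1=\{3,4\}$, then $i_3=i_4$ and hence $e_3=e_4$. In every case \textsf{(B)} says that this coordinate is nonzero in $R$. This contradicts~\eqref{eq:test} and proves the claim.

Our set has $q^{MmJ}$ points and lies in a box in $\ZZ^{d+1}$ with $(q^dCT)^J$ points, where $d\leq(M+3)m$. Lemma~\ref{lem:box} gives $r_L(N)\gg N^\alpha$ with
$$
\alpha=\frac{M}{(M+3)+(M-4)+o(1)}\ \longrightarrow\ \frac12+\frac1{4q^4-2}\qquad(m\to\infty).
$$
As $q\leq H$, fixing a large enough $m$ again proves (ii) with $c=1/(4H^4)$. This completes the proof of (i)$\Rightarrow$(ii).

\subsection{Destroying $L$ in $\ZZ/n\ZZ$}\label{sec:perm}

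We now prove (i)$\Rightarrow$(iii). We no longer assume anything about the signs or common factors of the coefficients. By what we have shown, $r_L(N)\gg N^\alpha$ for some $\alpha\in(\frac12,1)$. For a quadruple $u=(u_1,\dots,u_4)$ and a function $f$, we write $f(u)$ for $(f(u_1),\dots,f(u_4))$. The strict inequality $\alpha>\frac12$ is used in the following lemma:

\begin{lemma}\label{lem:label}
Let $m$ be sufficiently large, and let $P\leq(\log m)^2$ be a prime. There is a function $f:[0,m)\to[0,m-2)$, with all values divisible by $P$, such that if $L(f(u))=0$, then $u_1,\dots,u_4$ are congruent modulo $P$ and lie in a common $L$-free set.
\end{lemma}

\begin{proof}
Take an $L$-free set $A\subseteq\{1,\dots,m\}$ with $|A|\gg m^\alpha$. If $t$ is uniform in $[-m,m)$, then $A+t$ contains any given point of $[0,m)$ with probability $|A|/(2m)$. By the union bound, $O(m^{1-\alpha}\log m)$ translates of $A$ suffice to cover $[0,m)$. Hence $[0,m)$ can be partitioned into $K=O(m^{1-\alpha}(\log m)^3)$ classes, each $L$-free and each contained in a residue class modulo $P$.

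Label the classes by distinct elements of an $L$-free subset of $[1,O(K^{1/\alpha})]$, and let $f$ be $P$ times the label. If $L(f(u))=0$, then the four labels coincide, so the $u_k$ lie in one class. The values of $f$ are at most $m^{(1-\alpha)/\alpha+o(1)}$, which is less than $m-2$ for large $m$.
\end{proof}

Let $n$ be large and put $m=\lceil\sqrt n\,\rceil$, so that $n/m=m-\theta$ with $0\leq\theta<2$. Consider the set
$$
Z=\{t_0+t_1m+t_2m^2+t_3n:t_j\in\ZZ,\ |t_j|\leq7C\}.
$$
The product of its nonzero elements is at most $m^{O(1)}$ in absolute value. By Chebyshev's estimate, this is less than the product of the primes up to $(\log m)^2$. We can therefore choose a prime $P\leq(\log m)^2$ such that
\begin{equation}\label{eq:prime}
Z\cap P\ZZ=\{0\}.
\end{equation}
Let $f$ be given by Lemma~\ref{lem:label}. If $L(f(u))=0$, then $P\mid L(u)$ because $L$ is invariant. Two applications of~\eqref{eq:prime} thus show that
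\begin{equation}\label{eq:robust}
L(f(u))\in Z\ \text{ and }\ L(u)\in Z\quad\Longrightarrow\quad u_1=u_2=u_3=u_4.
\end{equation}

Identify $\ZZ/n\ZZ$ with $[0,n)$. We say that $x$ lies in \emph{column} $x\bmod m$ and in \emph{row} $\lfloor mx/n\rfloor$; both indices belong to $[0,m)$. Each row and each column has between $m-2$ and $m$ elements. Since the rows are intervals, a row and a column share at most one element. Let $\pi_1$ shift each column $u$ cyclically by $f(u)$ places, and let $\pi_2$ shift each row $v$ cyclically by $f(v)$ places. We claim that $\pi=\pi_2\circ\pi_1$, a variant of the two-round Feistel permutation, destroys $L$.

Suppose that $x_1,\dots,x_4$ and their images both solve $L=0$ modulo $n$. Put $y_k=\pi_1(x_k)$ and $z_k=\pi_2(y_k)$. Let $u_k$ be the column containing $x_k$ and $y_k$, and let $v_k$ be the row containing $y_k$ and $z_k$. Then
\begin{equation}\label{eq:shifts}
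y_k=x_k+mf(u_k)-m\lambda_k,\qquad z_k=y_k+f(v_k)-\lambda'_k,
\end{equation}
where $\lambda_k,\lambda'_k\in\{0,m-2,m-1,m\}$. Each of $L(\lambda)$ and $L(\lambda')$ has the form $t_1m+t_0$ with $|t_1|\leq C$ and $|t_0|\leq2C$. By assumption, $L(x)=tn$ and $L(z)=t'n$ for integers $t,t'$ with $|t|,|t'|\leq C$. We treat the columns and the rows in turn.

\begin{enumerate}
\item By~\eqref{eq:shifts},
$$
L(f(u))=(t'-t)(m-\theta)+L(\lambda)-\frac{L(z-y)}m.
$$
As $|z_k-y_k|<m$, this integer has the form $t_1m+t_0$ with $|t_1|\leq3C$ and $|t_0|\leq7C$, so it lies in $Z$. Next, $L(u)\equiv tn\pmod m$, so we can write $L(u)=tn-tm^2+jm$ with $j\in\ZZ$. Here $|j|=|L(u)/m+t\theta|\leq3C$, so $L(u)\in Z$ as well. By~\eqref{eq:robust}, the $u_k$ are all equal.
\item In particular $L(f(u))=0$, and so~\eqref{eq:shifts} gives
$$
L(f(v))=(t'-t)n+mL(\lambda)+L(\lambda')\in Z.
$$
Since $v_k=\lfloor mz_k/n\rfloor$, we have $|L(v)-t'm|\leq C$, and hence $L(v)\in Z$. By~\eqref{eq:robust}, the $v_k$ are all equal.
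\end{enumerate}

The four points $y_k$ thus lie in one row and one column. They are therefore equal, and so are the $x_k$. This proves (iii).

\subsection{The Symmetric Case}\label{sec:sym}

It remains to show that (ii) and (iii) both fail when $L$ is symmetric. After reordering the variables, we have
$$
L=a(x_1-x_2)+b(x_3-x_4),\qquad a,b>0.
$$
The failure of (ii) is the standard counting argument of~\cite{ruzsa}. If $A\subseteq\{1,\dots,N\}$ is $L$-free, then each integer has at most two representations $ax+by$ with $(x,y)\in A^2$, so $|A|^2\leq2(a+b)N$.

For (iii), we show that no permutation of $\ZZ/n\ZZ$ destroys $L$ when $n>1$ is coprime to $ab$. Suppose that one does. Its graph $\Gamma$ is then an $L$-free set of $n$ points in $(\ZZ/n\ZZ)^2$.

Suppose first that $a=b$. The difference of two distinct points of $\Gamma$ has both coordinates nonzero. There are $n(n-1)$ ordered pairs of distinct points and only $(n-1)^2$ such differences. Hence $\gamma_1-\gamma_2=\gamma_4-\gamma_3\neq0$ for two different pairs $(\gamma_1,\gamma_2)$ and $(\gamma_4,\gamma_3)$ in $\Gamma^2$. Since $\gamma_1\notin\{\gamma_2,\gamma_4\}$, this solution is nontrivial, a contradiction.

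Suppose instead that $a\neq b$. Every trivial solution then has $x_1=x_2$ and $x_3=x_4$. So the map $(\gamma,\gamma')\mapsto a\gamma+b\gamma'$ from $\Gamma^2$ to $(\ZZ/n\ZZ)^2$ is injective, and hence bijective. For a character $\chi$ of $(\ZZ/n\ZZ)^2$, put $S(\chi)=\sum_{\gamma\in\Gamma}\chi(\gamma)$. Then
$$
S(\chi^a)\,S(\chi^b)=0\qquad\text{for all $\chi\neq1$.}
$$
Both factors are Galois conjugates of $S(\chi)$, because $a$ and $b$ are coprime to $n$. Thus $S(\chi)=0$ for all $\chi\neq1$, and the indicator function of $\Gamma$ is constant. This is impossible since $0<|\Gamma|<n^2$, and the proof of Theorem~\ref{thm:main} is complete.

\begin{thebibliography}{99}

\bibitem{behrend}
F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{es}
N.~D. Elkies and A.~A. Swaminathan, \emph{Permutations that destroy arithmetic progressions in elementary $p$-groups}, Electron. J. Combin. \textbf{24} (2017); arXiv:1601.07541.

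\bibitem{hs}
P.~Hametner and J.~Solymosi, \emph{Large solution-free sets via combinatorial degenerations}, arXiv:2609.13972 (2026).

\bibitem{ht}
P.~Hametner and F.~Tyrrell, \emph{Beating product constructions for linear equations over finite fields}, arXiv:2606.12194 (2026).

\bibitem{hegarty}
P.~Hegarty, \emph{Permutations avoiding arithmetic patterns}, Electron. J. Combin. \textbf{11} (2004), no.~1, R39.

\bibitem{hm}
P.~Hegarty and A.~Martinsson, \emph{Permutations destroying arithmetic progressions in finite cyclic groups}, Electron. J. Combin. \textbf{22} (2015), no.~4, P4.39.

\bibitem{js}
V.~Jungi\'c and J.~Sahasrabudhe, \emph{Permutations destroying arithmetic structure}, Electron. J. Combin. \textbf{22} (2015), no.~2, P2.5.

\bibitem{ruzsa}
I.~Z. Ruzsa, \emph{Solving a linear equation in a set of integers I}, Acta Arith. \textbf{65} (1993), 259--282.

\bibitem{salem}
R.~Salem and D.~C. Spencer, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{28} (1942), 561--563.

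\bibitem{ss}
M.~Sawhney and D.~Stoner, \emph{On a conjecture regarding permutations which destroy arithmetic progressions}, Electron. J. Combin. \textbf{25} (2018), no.~2, P2.42.

\end{thebibliography}

\end{document}
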